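\documentclass[10pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Ree}{\mathbb{R}}
\newcommand{\m}{\mathcal}
\newcommand{\mhet}{\mathcal{M}_{\rm het}^G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\spintt}{{\rm Spin}(32)/\Zee_2}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Heterotic Vacua and Theta Functions without Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Clingher's theorem that the classical
vacua of the eight-dimensional heterotic string form the $\Cee^*$-fibration
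associated to the level one character. The isomorphism is a single explicit
change of fiber coordinate. We also correct two points in the original statement.
\end{abstract}

\section{Introduction}

Let $G$ be $(E_8\times E_8)\rtimes\Zee_2$ or $\spintt$, and let $E$ be a
two-torus. A classical vacuum of the heterotic string on $\Ree^8\times E$ has
three constituents:
\begin{enumerate}
\item a flat metric $g$ on $E$,
\item a flat connection $A$ on the trivial $G$-bundle over $E$,
\item a B-field $B$, which trivializes the difference of the Chern-Simons
cocycles of $A$ and $g$ in the sense of \cite{freed2}.
\end{enumerate}
Write $\mhet$ for the space of vacua modulo symmetries and $\m{M}_{E,G}$ for the
moduli space of elliptic curves with such a flat connection. Clingher
\cite{clingher} described the first space in terms of the second, and his
description is the heterotic half of the comparison with F-theory in \cite{cm}.
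It consists of two theorems, the second being the main one.

\begin{teo}\label{one}
The space $\mhet$ is a complex variety of dimension $18$ with orbifold
singularities. Forgetting the volume and the B-field makes it a holomorphic
$\Cee^*$-fibration over $\m{M}_{E,G}$.
\end{teo}

\noindent The automorphy factors of the theta function of the lattice of $G$,
with the weight removed, define a line fibration $\m{Z}\to\m{M}_{E,G}$, the
character fibration. Let $\m{Z}^*$ be the complement of its zero section.

\begin{teo}\label{two}
The $\Cee^*$-fibrations $\mhet$ and $\m{Z}^*$ are holomorphically isomorphic.
There is an isomorphism which takes the Chern-Simons connection to the standard
connection of $\m{Z}$, and it is unique up to a non-zero constant.
\end{teo}

Two points in the formulation of \cite{clingher} need correction. First,
$\m{Z}$ is introduced there both by a list of automorphy factors and as the
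fibration supporting the Kac-Moody character $\Theta/\eta^{16}$. These
descriptions differ by a character of order three. The proof in \cite{clingher}
uses the list, and so do we; with the other description the theorem is false
(Proposition \ref{mult}). Second, uniqueness is asserted there with no condition
on the connection. This also fails, and Theorem \ref{main} determines all the
isomorphisms.

The original proof compares $\mhet$ with two Pfaffian bundles, using the
Bismut-Freed theorems, eta invariants and spin bordism. It evaluates these
bundles by the Ray-Singer formula and then removes a remaining character of order
dividing $30$. We know of no later proof. Our argument uses none of these tools.
For the connection $a\,dx+b\,dy$ on the curve with modulus $\tau$, put
$z=\tau a-b$. The isomorphism is
\begin{equation}\label{formula}
\xi\ =\ {\rm vol}(g)\cdot\exp\Big(i\int_E B\Big)\cdot e^{-\pi i\ip{a,z}}.
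\end{equation}
One differentiation shows that $\xi$ is holomorphic, and four substitutions give
its automorphy factors. The conjugacy of maximal tori shows that there is nothing
else to check.

The ingredients are classical. The gauge cocycle comes from \cite{rsw,freed1}.
For simply connected groups, restricting the Chern-Simons bundle to constant
connections and comparing it with Looijenga's theta bundle \cite{loo} is the
method of Axelrod, Della Pietra and Witten \cite[\S5]{adw}; see also
\cite[\S2.2]{jeffrey} and \cite[\S2.4]{dlz}. This is the work closest to ours.
In that approach one sets up multipliers for the whole translation lattice,
including a sign called the theta characteristic, and checks them against the
Weyl group, the modular group and the gauge action. We compute only with gauge
transformations of one variable. These have no Wess-Zumino term (a standard
observation, used for instance in \cite{lu}), so the sign never appears, and the
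two heterotic groups are treated together although one is disconnected and the
other is not simply connected. The last factor in (\ref{formula}) is known to
physicists as the Wilson line correction to the K\"ahler modulus \cite{llm},
\cite[\S5.1]{font}. Rezk \cite{rezk} obtains the same automorphy factors, for
torus groups, by homotopy theory.

\section{The B-field and the String Data}\label{data}

This section recalls the definitions of \cite[\S\S2.4, 3, 4.1]{clingher} in the
concrete form they take on a torus.

Let $E=\Ree^2/\Zee^2$, oriented by $dx\wedge dy$. Fix a maximal torus
$T\subset G$ with Lie algebra $\mathfrak t\subset\mathfrak g$, and put
$\Lambda=\ker(\exp\colon\mathfrak t\to T)$. Let $\ip{\ ,\ }$ be the invariant
inner product on $\mathfrak g$ for which coroots have square $2$, extended
complex bilinearly. Then $\Lambda$ is the even unimodular lattice
$E_8\oplus E_8$ or $D_{16}^+$, and $N_G(T)/T=O(\Lambda)$.

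\subsection{The Chern-Simons Form}
The level of the theory is the form $-\frac12\ip{\ ,\ }$, so that
\[
\CS(A)=-\pi\,\ip{A\wedge(dA+\tfrac13[A\wedge A])}.
\]
Let $\theta$ be the Maurer-Cartan form of $G$ and $\omega=\CS(\theta)$.
Integrality of the level, which is part of the data of the theory, implies that
the closed three-form $\omega$ has periods in $2\pi\Zee$ (see also \cite{gr}).
A $G$-valued function $t$ acts on connections by $A^t=\Ad_{t^{-1}}A+t^*\theta$,
and on any manifold one has \cite[Proposition 1.27]{freed1}
\begin{equation}\label{gauge}
\CS(A^t)=\CS(A)-\pi\,d\ip{\Ad_{t^{-1}}A\wedge t^*\theta}+t^*\omega .
\end{equation}
Since $\pi_2(G)=0$ and $\pi_1(G)$ is cyclic, Hopf's theorem gives
$H_2(G,\Zee)=0$. Every smooth two-cycle in $G$ is therefore a boundary
$\partial C$, and has a well-defined Wess-Zumino term
$w(\partial C)=\exp(i\int_C\omega)$. For $t\colon E\to G$ we write
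$w(t)=w(t_*[E])$. Note that
\begin{equation}\label{circle}
w(t)=1\quad\text{if $t$ factors through a circle,}
\end{equation}
because $C$ can then be chosen in the circle.

\subsection{Vacua and Symmetries}
The anomaly condition on the B-field reads $\check dB=\m{CS}_A-\m{CS}_g$. The
bundles are trivial, so the right side is a three-form on $E$, and it vanishes.
Thus $B$ is a flat gerbe connection, and its gauge class is determined by its
holonomy $\exp(i\int_EB)\in U(1)$, which is arbitrary. A flat metric amounts to a
complex structure $J$ and a volume. A vacuum is therefore a triple
\[
(J,A,u),\qquad u={\rm vol}(g)\exp\Big(i\int_EB\Big)\in\Cee^* .
\]
The symmetry group is $\m{G}={\rm Map}(E,G)\rtimes{\rm Diff}^+(E)$. A
diffeomorphism $f$ sends $(J,A,u)$ to $(f^*J,f^*A,u)$. A gauge transformation $t$
shifts $B$ by the primitive of $\CS(A^t)-\CS(A)$ displayed in (\ref{gauge}). It
sends $(J,A,u)$ to $(J,A^t,c(A,t)u)$, where
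\begin{equation}\label{cocycle}
c(A,t)=w(t)\exp\Big(-\pi i\int_E\ip{\Ad_{t^{-1}}A\wedge t^*\theta}\Big).
\end{equation}
There is no gravitational factor, as $\m{CS}_g$ is computed in a parallel frame
and diffeomorphisms take parallel frames to parallel frames. The appendix checks
that these rules define a right action. Its orbit space is $\mhet$. For
$G=\spintt$ one may instead allow only the gauge transformations that lift to
${\rm Spin}(32)$; Remark \ref{lift} covers that convention.

Over a family of pairs $(g,A)$ with parameter space $Y$, the B-fields form the
circle bundle $Y\times U(1)$. It carries the Chern-Simons connection
\begin{equation}\label{conn}
\nabla=d-i\int_E\big(\CS(\mathbb A)-\CS(\mathbb A^{\rm grav})\big).
\end{equation}
Here $\mathbb A$ is the family $A$ viewed as a connection on
$E\times Y$,\footnote{Adding to $\mathbb A$ a component $\nu$ along $Y$ changes
the integral by $-2\pi\int_E\ip{\nu\wedge F_A}$, which is zero for flat $A$.} and
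$\mathbb A^{\rm grav}$ is the Levi-Civita connection of the family. The sign is
the one that makes $\nabla$ invariant under (\ref{cocycle}).

\section{The Moduli Space and the Character Fibration}

Let $\m H$ be the upper half-plane and $V=\m H\times(\Lambda\otimes\Cee)$. For
$(\tau,z)\in V$ there are unique $a,b\in\mathfrak t$ with
\[
z=\tau a-b .
\]
To this point we attach the complex structure $J_\tau$ with holomorphic
coordinate $x+\tau y$ and the flat connection $A=a\,dx+b\,dy$. The $(0,1)$-part
of $A$ is $z\,(dx+\bar\tau\,dy)/(\tau-\bar\tau)$, so $z$ is the usual holomorphic
parameter. In this way $V\times\Cee^*$ becomes a set of vacua, which we call
\emph{constant}.

Four kinds of symmetry visibly preserve this set. We call them \emph{elementary}.
\begin{itemize}
\item[(T1)] $t=e^{xm}$ with $m\in\Lambda$. Here $a'=a+m$, $b'=b$ and
$z'=z+\tau m$.
\item[(T2)] $t=e^{-ym}$ with $m\in\Lambda$. Here $a'=a$, $b'=b-m$ and $z'=z+m$.
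\item[(W)] A constant $t\in N_G(T)$. It moves $a,b,z$ by one element of
$O(\Lambda)$.
\item[(S)] $f(x,y)=(\delta x+\beta y,\ \gamma x+\alpha y)$ with
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)
\in{\rm SL}(2,\Zee)$. Here $a'=\delta a+\gamma b$, $b'=\beta a+\alpha b$ and
\[
\tau'=\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\qquad
z'=\frac{z}{\gamma\tau+\delta}.
\]
\end{itemize}
On $V$ they generate the group
$\Pi=(\Lambda\oplus\Lambda)\rtimes(O(\Lambda)\times_{\pm1}{\rm SL}(2,\Zee))$,
which acts holomorphically and properly discontinuously.

\begin{lem}\label{slice}
Every vacuum is equivalent to a constant one. Two equivalent constant vacua are
related by a sequence of elementary symmetries.
\end{lem}

\begin{proof}
By uniformization we may assume $J=J_\tau$. Solve $h^{-1}dh=A$ on $\Ree^2$, with
$h$ taking values in the simply connected group with Lie algebra $\mathfrak g$.
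The unit translations in $x$ and $y$ multiply $h$ on the left by two commuting
constants. In a compact, connected, simply connected group two commuting elements
lie in a common maximal torus \cite{borel}. After multiplying $h$ on the left by
a constant, we may therefore take them to be $e^a,e^b$ with $a,b\in\mathfrak t$.
Then $t=h^{-1}e^{xa+yb}$ is periodic and $A^t=a\,dx+b\,dy$.

Now let a diffeomorphism $f$ followed by a gauge transformation $t$ take one
constant vacuum to another. Then $f$ is a biholomorphism of complex tori, hence
affine. Translations fix all constant vacua, and the linear part of $f$ is of
type (S). It remains to treat $t$, so assume $A^t=A'$ with $A,A'$ constant.

Put $h=e^{xa+yb}$ and $h'=e^{xa'+yb'}$. The equation $A^t=A'$ says that
$t=h^{-1}kh'$ for a constant $k\in G$. Periodicity gives $ke^{a'}k^{-1}=e^a$ and
$ke^{b'}k^{-1}=e^b$. So $T$ and $kTk^{-1}$ are both maximal tori of the identity
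component $K$ of the centralizer of $\{e^a,e^b\}$, and they are conjugate in $K$.
Hence $k=e^Xn$ with $X\in{\rm Lie}(K)$ and $n\in N_G(T)$, and
\[
t=e^{\sigma}\cdot n\cdot e^{xm+yl},\qquad
\sigma=\Ad_{h^{-1}}X,\quad m=a'-\Ad_{n^{-1}}a,\quad l=b'-\Ad_{n^{-1}}b .
\]
Both $t$ and $\sigma$ are periodic, so $m,l\in\Lambda$. Thus $n\,e^{xm}e^{yl}$ is
a product of elementary symmetries.

Finally, $e^{s\sigma}=h^{-1}e^{sX}h$ fixes $A$ for every $s\in\Ree$, so
$s\mapsto c(A,e^{s\sigma})$ is a character of $\Ree$. Computing $w$ with the
chain swept out by $e^{s'\sigma}$, $0\le s'\le s$, gives
$w(e^{s\sigma})=1+O(s^3)$. The derivative of the character at $0$ is therefore
$-\pi i\int_E\ip{A\wedge d\sigma}$, which vanishes because $dA=0$. So $e^\sigma$
fixes the whole vacuum $(J,A,u)$.
\end{proof}

Forgetting $u$, the lemma recovers the familiar model
$\m{M}_{E,G}=\Pi\backslash V$. As in \cite[\S5]{clingher}, a fibration over this
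orbifold means an equivariant bundle over $V$, and isomorphisms are taken
equivariantly. The complex structure on $\mhet$ is specified there as follows.
The constant vacua are the non-zero vectors of the hermitian line bundle
$L=V\times\Cee$ with fiber coordinate $u$, and a section of $L$ is declared
holomorphic if $\nabla^{0,1}$ annihilates it. That this structure is integrable
and descends to $\mhet$ will be part of our proof.

We turn to the character fibration. The theta function
\[
\Theta(\tau,z)=\sum_{\lambda\in\Lambda}
e^{\pi i(2\ip{z,\lambda}+\tau\ip{\lambda,\lambda})}
\]
satisfies $\Theta\circ p=(\gamma\tau+\delta)^8\varphi_p\,\Theta$ for $p\in\Pi$
covering $\tau\mapsto(\alpha\tau+\beta)/(\gamma\tau+\delta)$; see
\cite[Chapter 13]{kac}. On generators,
\begin{equation}\label{factors}
\varphi_p(\tau,z)=
\begin{cases}
e^{-\pi i(2\ip{z,m}+\tau\ip{m,m})}&\text{for (T1)},\\
1&\text{for (T2) and (W)},\\
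e^{\pi i\gamma\ip{z,z}/(\gamma\tau+\delta)}&\text{for (S)}.
\end{cases}
\end{equation}
The $\varphi_p$ are thus a set of automorphy factors, and they are the ones
listed in \cite[\S5]{clingher}. We let $\m Z$ be the quotient of $V\times\Cee$ by
$p\cdot(\tau,z,\xi)=(p(\tau,z),\varphi_p(\tau,z)\,\xi)$. Its standard connection
is the Chern connection of the norm
\begin{equation}\label{norm}
\|\xi\|=|\xi|\,e^{-\pi\ip{\im z,\im z}/\im\tau}.
\end{equation}
The following statement contains Theorems \ref{one} and \ref{two}.

\begin{teo}\label{main}
The coordinate $\xi=u\,e^{-\pi i\ip{a,z}}$ trivializes $L$ holomorphically and
induces an isomorphism $\Phi\colon\mhet\to\m Z^*$ of holomorphic
$\Cee^*$-fibrations over $\m{M}_{E,G}$. It takes the volume to the norm
{\rm(\ref{norm})} and $\nabla$ to the standard connection. The holomorphic
isomorphisms between the two fibrations are exactly the maps
$e^{F(j(\tau))}\Phi$, with $F$ entire and $j$ the modular invariant. Those
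preserving the connections are the constant multiples of $\Phi$.
\end{teo}

\section{Proof of Theorem \ref{main}}

\subsection{The Holomorphic Coordinate}
The metrics of the constant vacua are translation invariant. In an invariant
orthonormal frame $\mathbb A^{\rm grav}$ is pulled back from the parameter space,
so it contributes nothing to (\ref{conn}). For $\mathbb A=a\,dx+b\,dy$ the
brackets vanish and
$\ip{\mathbb A\wedge d\mathbb A}=(\ip{b,da}-\ip{a,db})\wedge dx\wedge dy$. Hence
\[
\nabla=d+\pi i\big(\ip{b,da}-\ip{a,db}\big)
=d+\pi i\big(\ip{a,dz}-\ip{z,da}-\ip{a,a}\,d\tau\big),
\]
where we substituted $b=\tau a-z$. Therefore
\[
\nabla e^{\pi i\ip{a,z}}
=\pi i\big(2\ip{a,dz}-\ip{a,a}\,d\tau\big)\,e^{\pi i\ip{a,z}} .
\]
The right side has type $(1,0)$. So $e^{\pi i\ip{a,z}}$ is a nowhere vanishing
holomorphic section of $L$. In particular $\nabla^{0,1}$ is integrable, and $\xi$
is a holomorphic fiber coordinate.

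\subsection{The Automorphy Factors}
By (\ref{circle}), the elementary gauge transformations all have $w(t)=1$, so
$u'/u$ can be read directly from (\ref{cocycle}). The result is the middle column
below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & u'/u & \ip{a',z'}-\ip{a,z}\\ \hline
{\rm(T1)} & e^{\pi i\ip{b,m}} & \ip{z,m}+\tau\ip{a,m}+\tau\ip{m,m}\\
{\rm(T2)} & e^{\pi i\ip{a,m}} & \ip{a,m}\\
{\rm(W)} & 1 & 0\\
{\rm(S)} & 1 & -\gamma\ip{z,z}/(\gamma\tau+\delta)
\end{array}
\]
The last entry uses $a'=(\gamma\tau+\delta)a-\gamma z$. Now
\[
\xi'/\xi=(u'/u)\,e^{-\pi i(\ip{a',z'}-\ip{a,z})},
\]
and in each row this is the factor (\ref{factors}). In the first row one uses
$b-\tau a=-z$.

\subsection{The Isomorphism and Its Uniqueness}
In the coordinates $(\tau,z,\xi)$, the elementary symmetries thus act exactly as
the generators of $\Pi$ do in the definition of $\m Z$. By Lemma \ref{slice},
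\[
\mhet=\Pi\backslash(V\times\Cee^*)=\m Z^* .
\]
The action is holomorphic, properly discontinuous and linear on fibers. The
complex structure therefore descends, and the quotient is a normal analytic space
with finite quotient singularities \cite{cartan}. It has dimension $1+16+1=18$
and is a holomorphic $\Cee^*$-fibration over $\Pi\backslash V$.

Since $a=\im z/\im\tau$, we have $\|\xi\|=|u|={\rm vol}(g)$. The connection
$\nabla$ preserves $|u|$ and defines the holomorphic structure, so it is the
Chern connection of (\ref{norm}).

The holomorphic isomorphisms are the products of $\Phi$ with the nowhere
vanishing $\Pi$-invariant holomorphic functions on $V$. Such a function is
periodic in $z$ for the full lattice $\Lambda+\tau\Lambda$, so it depends only on
$\tau$. By modular invariance it is a nowhere vanishing entire function of $j$,
that is, of the form $e^{F(j)}$. Multiplication by it preserves the connection if
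and only if it is constant. \qed

\begin{rem}\label{lift}
For $G=\spintt$, the text of \cite{clingher} restricts to liftable gauge
transformations but also uses the unimodular lattice, which corresponds to
allowing all of them. The theorem holds under either convention. For the liftable
one, apply Lemma \ref{slice} with ${\rm Spin}(32)$ in place of $G$. The only
change is that $m$ in (T1) and (T2) ranges over the coroot lattice
$D_{16}\subset\Lambda$. So $\Pi$ is replaced throughout by a subgroup of index
four, and the proof is the same.
\end{rem}

We close with the exact relation to the Kac-Moody character.

\begin{prop}\label{mult}
The function $\Theta/\eta^{16}$ is a section of the twist of $\m Z$ by a
character $\varepsilon$ of $\Pi$ of order three. This twisted fibration, with its
zero section removed, is not isomorphic to $\mhet$.
\end{prop}

\begin{proof}
We have $\eta(-1/\tau)^{16}=\tau^8\eta(\tau)^{16}$ and
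$\eta(\tau+1)^{16}=e^{4\pi i/3}\eta(\tau)^{16}$. So $\Theta/\eta^{16}$ has
automorphy factors $\varepsilon(p)\varphi_p$, where $\varepsilon$ factors through
${\rm PSL}(2,\Zee)$, equals $1$ on $\tau\mapsto-1/\tau$ and equals $e^{2\pi i/3}$
on $\tau\mapsto\tau+1$. The element $(\tau,z)\mapsto(-1/(\tau+1),\,z/(\tau+1))$
fixes the point $(e^{2\pi i/3},0)$. On the fiber over this point it acts
trivially for $\m Z$ and by $e^{2\pi i/3}$ for the twist. No equivariant
isomorphism can therefore exist.
\end{proof}

\section{Appendix: The Cocycle Identity}

We verify that the rules of Section \ref{data} define an action of $\m G$. This
belongs to the definition of $\mhet$, and we include it in order to cover the
gauge transformations that do not lift. It is a case of the Polyakov-Wiegmann
formula, which is studied for non-simply connected groups in \cite{fgk,gw}.

Clearly $c(f^*A,t\circ f)=c(A,t)$, so we need only prove
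\begin{equation}\label{pw}
c(A,t_1t_2)=c(A,t_1)\,c(A^{t_1},t_2).
\end{equation}
Let $\mu,p_1,p_2\colon G\times G\to G$ be the product and the two projections,
and let $\varrho=\ip{\Ad_{p_2^{-1}}p_1^*\theta\wedge p_2^*\theta}$. Formula
(\ref{gauge}) with $A=p_1^*\theta$ and $t=p_2$ gives
$\mu^*\omega=p_1^*\omega+p_2^*\omega-\pi\,d\varrho$. Hence the function
\[
\kappa(\Sigma)=\frac{w(\mu_*\Sigma)}{w(p_{1*}\Sigma)\,w(p_{2*}\Sigma)}
\exp\Big(\pi i\int_\Sigma\varrho\Big)
\]
on two-cycles equals $1$ on boundaries, and is a character of
$H_2(G\times G,\Zee)=H_1(G,\Zee)\otimes H_1(G,\Zee)$. Expand (\ref{cocycle})
using $(t_1t_2)^*\theta=\Ad_{t_2^{-1}}t_1^*\theta+t_2^*\theta$. The terms
containing $A$ cancel, and the ratio of the two sides of (\ref{pw}) is
$\kappa((t_1,t_2)_*[E])$.

For $G=(E_8\times E_8)\rtimes\Zee_2$ this homology group is zero. For
$G=\spintt$ it is $\Zee_2$, generated by the torus $(e^{xm},e^{ym})$ with
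$m\in\Lambda\setminus D_{16}$. The maps $e^{xm}$, $e^{ym}$ and $e^{(x+y)m}$ all
factor through a circle. By (\ref{circle}), the value of $\kappa$ on the
generator is $e^{\pi i\ip{m,m}}$, which is $1$ because $\Lambda$ is even. This
proves (\ref{pw}).

\end{document}
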